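\documentclass[a4paper,12pt]{amsart}
\usepackage[left=3.2cm,top=2.4cm,bottom=3.2cm,right=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\Cl}{\mathbb{C}}
\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Kil}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Hardy}{\mathbb{H}}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\Sh}{\widehat{S}}
\newcommand{\Jh}{\widehat{J}}
\newcommand{\Dh}{\widehat{\Delta}}
\newcommand{\te}{\theta}
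\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Cross}{Cr}
\DeclareMathOperator{\CatCross}{CatCr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Crossing symmetry as a reality condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the correspondence, due to Correa da Silva, Giorgetti and Lechner, between crossing symmetric operators and families of endomorphisms of a standard subspace. When tested on the subspace and its symplectic complement, the crossing equation says that certain numbers are real, and the correspondence follows from the projection theorem. The argument removes a crossability hypothesis and supplies a symmetry condition that the original statement omits. We also use it to show that the crossable operators are the complexification of the crossing symmetric ones, for bounded and unbounded Tomita operators alike, and to recover the classification of the Poincar\'e invariant solutions.
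\end{abstract}

\maketitle

\section{Introduction}

In scattering theory, crossing exchanges an incoming particle for an outgoing antiparticle. An operator version of this property enters the theory of twisted Araki--Woods algebras, where, together with the Yang--Baxter equation, it decides which compatible twists have a separating vacuum \cite{CL}. Correa da Silva, Giorgetti and Lechner \cite{CGL} formulate it through a crossing map $\Cross_S$ for operators on a tensor square $\Hil\ot\Hil$, built from the Tomita operator $S$ of a standard subspace $H\subset\Hil$. They call $T$ crossing symmetric if $\Cross_S(T)=T^*$.

Their main theorem \cite[Thm.~4.1]{CGL} characterizes these operators by the property that their symmetrized contractions map $H$ into itself, and parametrizes them by endomorphism-valued bilinear maps. The proof given there, the only one we know of, works with the unbounded operators $S$ and $S^*$. For one implication, it shows by a continuity argument that the contractions preserve $\dom S$, derives a commutation relation with $S$, and converts this relation into invariance of $H$. The other implication is a second calculation, which assumes that $\Cross_S(T)$ exists.

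The purpose of this article is to replace these steps by a single substitution. By linearity and polarization, the crossing equation need only be tested on vectors fixed by $S$ and $S^*$, with its two other arguments equal. It then reads
\begin{equation}\label{eq:real}
	\ip{\psi\ot h'}{T(h\ot\psi)}\in\Rl,\qquad h\in H,\quad h'\in H',\quad\psi\in\Hil,
\end{equation}
where $H'$ is the symplectic complement of $H$. Since $H''=H$, this says that the contraction of $T$ with $\psi$ maps $H$ into itself. Both implications are obtained at once, there is no domain to check, and the existence of $\Cross_S(T)$ is part of the conclusion.

The ingredients have a history. For the operator $FT$, with $F$ the tensor flip, \eqref{eq:real} is the ``half-line locality'' condition of Bischoff and Tanimoto \cite[Def.~3.1]{BT}. They consider translation invariant unitaries over a standard pair, and turn the condition into commutation relations with $S$ by a spectral disintegration \cite[proof of Lemma~3.2]{BT}. Testing an endomorphism of $H$ against $H'$ is also a familiar device, cf.\ \cite{AZ,LW}. Our point is that \eqref{eq:real} is the crossing equation itself, for every $H$ and every bounded $T$, and that the theorem needs nothing more.

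\medskip

In Section~\ref{sec:real}, we carry out the substitution (Lemma~\ref{lem:real}), and in Section~\ref{sec:endos} we deduce the main theorem (Thm.~\ref{thm:main}). The bilinear maps in it have to be symmetric. This is not stated in \cite{CGL}, and Remark~\ref{rem:compare} shows that it is necessary. These two sections and Remark~\ref{rem:standard} below contain the whole proof.

The remaining sections treat the other three theorems of \cite{CGL}. In Section~\ref{sec:involution}, we read off from Lemma~\ref{lem:real} that $T\mapsto\Cross_S(T)^*$ is an involution for every $S$ (Thm.~\ref{thm:involution}). In \cite[Prop.~3.5, Thm.~3.6]{CGL}, this is derived for bounded $S$ from a list of exchange relations. Section~\ref{sec:poincare} applies both results to Poincar\'e invariant operators (Thm.~\ref{thm:poincare}). Section~\ref{sec:cat}, which does not use the lemma, reduces the comparison with the categorical crossing map to one identity (Thm.~\ref{thm:cat}). No result of \cite{CGL} is assumed anywhere.

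\begin{remark}\label{rem:standard}
	We fix notation and prove the two textbook facts that we need; see \cite{CLL} for background. Throughout, $\Hil\neq\{0\}$ is a complex Hilbert space with scalar product antilinear on the left. We fix a \emph{standard subspace} $H$, that is, a closed real subspace with $H\cap iH=\{0\}$ and $H+iH$ dense. Its Tomita operator and its symplectic complement are
	\[
		S(h_1+ih_2):=h_1-ih_2\quad(h_1,h_2\in H),\qquad
		H':=\{\xi\in\Hil:\ip{\xi}{H}\subset\Rl\}.
	\]
	Any antilinear involution $s$ of a complex vector space, with fixed space $K$, splits that space as $K\oplus iK$, by $v=\frac{v+sv}{2}+i\,\frac{v-sv}{2i}$. In particular, every closed densely defined antilinear involution is a Tomita operator. The two facts are
	\begin{gather}
		H''=H,\label{eq:bicomm}\\
		\dom S^*=H'+iH',\qquad S^*h'=h'\quad(h'\in H').\label{eq:adjoint}
	\end{gather}
	The first is the projection theorem, as $H'$ is the orthogonal complement of $iH$ for $\Re\ip{\cdot}{\cdot}$. For the second, $S^*\xi=\zeta$ means by linearity that $\ip{\zeta}{h}=\ip{h}{\xi}$ for all $h\in H$. This relation is symmetric in $\xi,\zeta$, and for $\zeta=\xi$ it says $\xi\in H'$. So $S^*$ is an involution with fixed space $H'$. Its domain is dense, since a vector orthogonal to $H'$ lies in $H''\cap iH''=\{0\}$.
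\end{remark}

\section{The crossing map on real vectors}\label{sec:real}

We start from the notions introduced in \cite[Def.~2.1]{CGL}.

\begin{definition}
	We call $T\in\B(\Hil\ot\Hil)$ \emph{$S$-crossable}, and write $T\in\CC_S$, if some bounded operator $\Cross_S(T)$ satisfies
	\begin{equation}\label{eq:cross}
		\ip{\eta\ot\psi}{\Cross_S(T)(\varphi\ot\xi)}
		=\ip{\psi\ot S^*\xi}{T(S\eta\ot\varphi)}
	\end{equation}
	for all $\eta,\varphi\in\dom S$ and $\psi,\xi\in\dom S^*$. If moreover $\Cross_S(T)=T^*$, we call $T$ \emph{$S$-crossing symmetric} and write $T\in\Hh$.
\end{definition}

By continuity, one may equivalently let $\psi$ and $\varphi$ range over all of $\Hil$. For any $T\in\B(\Hil\ot\Hil)$ and $\psi,\varphi\in\Hil$, we define the contraction $T_{\psi,\varphi}\in\B(\Hil)$ by
\[
	\ip{\xi}{T_{\psi,\varphi}\,\eta}:=\ip{\psi\ot\xi}{T(\eta\ot\varphi)}.
\]
It is sesquilinear in $(\psi,\varphi)$ and has norm at most $\|T\|\|\psi\|\|\varphi\|$. In \cite{CGL}, it is written $a_L(\psi)Ta_R^*(\varphi)$. As there, we put
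\[
	V_\psi(T):=T_{\psi,\psi},\qquad
	V_{\psi,\varphi}(T):=\tfrac12(T_{\psi,\varphi}+T_{\varphi,\psi}).
\]

\begin{lemma}\label{lem:real}
	Let $T,R\in\B(\Hil\ot\Hil)$. Then $T$ is $S$-crossable with $\Cross_S(T)=R^*$ if and only if
	\begin{equation}\label{eq:pair}
		\overline{\ip{h'}{V_\psi(R)h}}=\ip{h'}{V_\psi(T)h},\qquad h\in H,\quad h'\in H',\quad\psi\in\Hil.
	\end{equation}
\end{lemma}

\begin{proof}
	Consider \eqref{eq:cross} with $R^*$ in place of $\Cross_S(T)$. Both sides are antilinear in $\eta,\psi$ and linear in $\varphi,\xi$. As $H$ spans $\dom S$ and $H'$ spans $\dom S^*$, the equation is equivalent, by linearity and polarization, to its special case $\eta=h\in H$, $\xi=h'\in H'$, $\varphi=\psi$. Since $Sh=h$ and $S^*h'=h'$, that case is \eqref{eq:pair}.
\end{proof}

\section{Crossing symmetric operators and endomorphisms}\label{sec:endos}

We now come to the main theorem. The endomorphisms of $H$ form the real vector space $\CE(H):=\{A\in\B(\Hil):AH\subset H\}$.

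\begin{theorem}\label{thm:main}
	Let $H\subset\Hil$ be a standard subspace.
	\begin{enumerate}[a)]
		\item For every $T\in\B(\Hil\ot\Hil)$,
		\begin{align*}
			T\in\Hh
			&\iff V_\psi(T)\in\CE(H)\text{ for all }\psi\in\Hil\\
			&\iff V_{\psi,\varphi}(T)\in\CE(H)\text{ for all }\psi,\varphi\in\Hil.
		\end{align*}
		In particular, each of these conditions implies that $T$ is $S$-crossable.
		\item Sending $T$ to $V(\psi,\varphi):=V_{\psi,\varphi}(T)$ is a bijection from $\Hh$ onto the set of bounded symmetric $\Rl$-bilinear maps $V:\Hil\times\Hil\to\CE(H)$ such that
		\begin{enumerate}[(i)]
			\item $V(i\psi,\varphi)=-V(\psi,i\varphi)$,
			\item the sesquilinear form
			\[
				\sigma(\psi\ot\xi,\eta\ot\varphi):=\ip{\xi}{(V(\psi,\varphi)+iV(i\psi,\varphi))\eta},
			\]
			well defined by \textup{(i)}, extends boundedly to $\Hil\ot\Hil$.
		\end{enumerate}
	\end{enumerate}
\end{theorem}

\begin{proof}
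	a) By Lemma~\ref{lem:real} with $R=T$, we have $T\in\Hh$ if and only if all $\ip{h'}{V_\psi(T)h}$ are real, that is, $V_\psi(T)H\subset H''=H$ for all $\psi$. The second equivalence holds because $V_\psi=V_{\psi,\psi}$ and $4V_{\psi,\varphi}=V_{\psi+\varphi}-V_{\psi-\varphi}$.

	b) For $T\in\Hh$, the map $V$ is bounded, symmetric and $\Rl$-bilinear, with values in $\CE(H)$ by a). Sesquilinearity of $T_{\psi,\varphi}$ gives (i) and $V(\psi,\varphi)+iV(i\psi,\varphi)=T_{\psi,\varphi}$. Thus $\sigma=\ip{\cdot}{T\,\cdot}$, which proves (ii) and injectivity.

	Given $V$ as in the statement, let $T$ be the bounded operator with $\sigma=\ip{\cdot}{T\,\cdot}$. Symmetry and (i) force $V(i\psi,\psi)=0$, so $V_\psi(T)=V(\psi,\psi)\in\CE(H)$. Hence $T\in\Hh$ by a), and $V_{\psi,\varphi}(T)=V(\psi,\varphi)$ since a symmetric bilinear map is determined by its diagonal.
\end{proof}

\begin{remark}\label{rem:compare}
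	Our statement differs from \cite[Thm.~4.1]{CGL} in two respects.

	a) There, $T\in\CC_S$ is required in addition to the condition on the contractions. Part a) shows that this is redundant. The stronger form is the one needed in part b), where the operator obtained from $\sigma$ is not known beforehand to be crossable.

	b) There, symmetry of $V$ is not listed. Without it the correspondence fails. The map $V(\psi,\varphi)=\Im\ip{\psi}{\varphi}\cdot1$ meets all the other conditions, but its form $\sigma$ belongs to $-iF\notin\Hh$. For $\Hil=\Cl$ and $H=\Rl$, the maps satisfying (i) and (ii) form a real plane and $\Hh$ is a real line, so no other linear bijection exists either. (A bijection of bare sets does exist in the separable setting of \cite{CGL}, as both sets have the cardinality of the continuum.)

	Imposing symmetry discards no $V$ whose operator $T$ lies in $\Hh$. Indeed, for such $V$,
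	\[
		V(\psi,\varphi)-V_{\psi,\varphi}(T)=i\big(V_{i\psi,\varphi}(T)-V(i\psi,\varphi)\big)\in\CE(H)\cap i\CE(H)=\{0\}.
	\]
\end{remark}

The integration of endomorphisms in \cite[Prop.~4.6]{CGL}, which builds on \cite{Tan}, now amounts to integrating a real function against a positive measure.

\begin{corollary}
	Let $E$ be a projection-valued measure on $\Rl$, and let $\la\mapsto A(\la)\in\CE(H)$ be such that $X:=\int dE_\la\ot A(\la)$, defined weakly on pure tensors, is a bounded operator. Then $XF\in\Hh$.
\end{corollary}

\begin{proof}
	The number $\ip{h'}{V_\psi(XF)h}=\int\ip{h'}{A(\la)h}\,d\ip{\psi}{E_\la\psi}$ is real for all $h\in H$, $h'\in H'$ and $\psi\in\Hil$.
\end{proof}

\section{The crossing map as an involution}\label{sec:involution}

So far we have used Lemma~\ref{lem:real} only for $R=T$. The general case describes the antilinear map $\Sh(T):=\Cross_S(T)^*$, $T\in\CC_S$. Let $S=J\Delta^{1/2}$ be the polar decomposition, so that $J$ is an antiunitary involution, $S=\Delta^{-1/2}J$ and $S^*=\Delta^{1/2}J$. If $S$ is bounded, so are $\Delta$ and $\Delta^{-1}$, and we set
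\[
	\Dh_\alpha(T):=(1\ot\Delta^\alpha)T(\Delta^{-\alpha}\ot1),\qquad\alpha\in\Rl.
\]

\begin{theorem}\label{thm:involution}
	\leavevmode
	\begin{enumerate}[a)]
		\item For every $S$, the map $\Sh$ is an antilinear involution of $\CC_S$. Its fixed space $\Hh$ is closed in the weak operator topology of $\B(\Hil\ot\Hil)$, and
		\[
			\Hh+i\Hh=\CC_S,\qquad \Hh\cap i\Hh=\{0\}.
		\]
		Thus $\Hh$ is closed, cyclic and separating in the norm closure of $\CC_S$.
		\item If $S$ is bounded, then $\CC_S=\CC_J$ and $\Sh=\Jh\Dh_{1/2}=\Dh_{-1/2}\Jh$.
	\end{enumerate}
\end{theorem}

\begin{proof}
	a) The graph of $\Sh$ consists of the pairs $(T,R)$ satisfying \eqref{eq:pair}. This condition is weakly closed and symmetric in $T$ and $R$. Hence $\Sh$ is an involution with weakly closed fixed space, and it splits its domain as in Remark~\ref{rem:standard}.

	b) Inserting $S=\Delta^{-1/2}J$ and $S^*=\Delta^{1/2}J$ into \eqref{eq:cross} gives $\Sh=\Jh\Dh_{1/2}$, including domains. By a), comparing ranges yields $\CC_S=\CC_J$, and taking inverses yields $\Sh=\Dh_{-1/2}\Jh$.
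\end{proof}

\begin{remark}
	This contains \cite[Thm.~3.6]{CGL}, except that $\Sh$ and $\Jh$ are called bounded there. For the operator norm, that assertion fails in infinite dimension, in agreement with \cite[Prop.~2.3~c)]{CGL}. To see this, take orthonormal vectors $e_k=Je_k$, and let $P_n$ project onto the span of the first $n$ of them. Then $\Cross_J(P_1\ot P_n)=\sum_{k\le n}|e_1\ot e_1\rangle\langle e_k\ot e_k|$ has norm $\sqrt n$.
\end{remark}

\section{Crossing symmetry and the Poincar\'e group}\label{sec:poincare}

Let $\Hil=L^2(\Rl,d\te)$ carry the representation of the two-dimensional Poincar\'e group of mass $m>0$,
\[
	(U(x,\la)\psi)(\te)=e^{ip(\te)\cdot x}\psi(\te-\la),\qquad p(\te)=m(\cosh\te,\sinh\te).
\]
We write $\Hardy^2$, $\Hardy^\infty$ for the Hardy spaces of the strip $0<\Im\zeta<\pi$, identified with their boundary values on $\Rl$, and put $g^\sharp(\zeta):=\overline{g(\bar\zeta+i\pi)}$. The standard subspace with $\Delta^{it}=U(0,2\pi t)$ and $J\psi=\bar\psi$ is
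\[
	H=\{h\in\Hardy^2:h^\sharp=h\},\qquad H+iH=\Hardy^2,
\]
see \cite[Lemma~A.1]{LL}. We use two classical facts: $\Hardy^2$ contains no nonzero function of compact support, and $g\in L^\infty(\Rl)$ satisfies $g\Hardy^2\subset\Hardy^2$ if and only if $g\in\Hardy^\infty$. As $(gh)^\sharp=g^\sharp h^\sharp$, it follows that $gH\subset H$ if and only if $g\in\Hardy^\infty$ and $g=g^\sharp$. These are the endomorphisms of Longo and Witten \cite{LW}.

Let $M_g$ denote multiplication by $g(\te_2-\te_1)$ on $L^2(\Rl^2)$. The following is \cite[Thm.~5.7]{CGL}.

\begin{theorem}\label{thm:poincare}
	Let $T\in\B(\Hil\ot\Hil)$ commute with all $U(x,\la)\ot U(x,\la)$.
	\begin{enumerate}[a)]
		\item We have $T\in\CC_J$ if and only if $T=M_gF$ with $g\in L^\infty(\Rl)$. Such a $T$ is $J$-crossing symmetric precisely for real $g$.
		\item We have $T\in\CC_S$ if and only if $T=M_gF$ with $g\in\Hardy^\infty$. Such a $T$ is $S$-crossing symmetric precisely for $g=g^\sharp$, and is then unitary if and only if $g$ is inner.
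	\end{enumerate}
\end{theorem}

\begin{proof}
	The total momentum $p(\te_1)+p(\te_2)$ is symmetric, and injective on $\Omega=\{\te_1<\te_2\}$. On $L^2(\Rl^2)\cong L^2(\Omega)\ot\Cl^2$, the translations therefore generate $L^\infty(\Omega)\ot1$, whose commutant is $L^\infty(\Omega)\ot\B(\Cl^2)$. So $T=a+bF$ with unique $a,b\in L^\infty(\Rl^2)$, and boost invariance gives $T=M_f+M_gF$ with $f,g\in L^\infty(\Rl)$. Its contractions are
	\begin{equation}\label{eq:contr}
		V_\psi(T)\eta=\psi\cdot\big(f*(\bar\psi\eta)\big)+(g*|\psi|^2)\,\eta.
	\end{equation}
	For $\psi_n=\sqrt n\,1_{[0,1/n]}$, the first term has norm at most $\|f\|_\infty\|1_{[0,1/n]}\eta\|$, and $g*|\psi_n|^2\to g$ boundedly almost everywhere. Hence
	\begin{equation}\label{eq:limit}
		V_{\psi_n}(T)\eta\to g\eta,\qquad\eta\in\Hil.
	\end{equation}

	Let $K$ be either $H$ or $\ker(J-1)$. If $M_gF\in\widehat K$, then $gK\subset K$ by Theorem~\ref{thm:main} and \eqref{eq:limit}. Conversely, suppose $gK\subset K$. As $K$ is closed and shift invariant, it is then preserved by all translates of $g$, and so by $g*|\psi|^2$. Thus $M_gF\in\widehat K$. This proves both criteria for crossing symmetry. By linearity, $M_gF\in\CC_J$ for all $g\in L^\infty(\Rl)$, and $M_gF\in\CC_S$ for all $g\in\Hardy^\infty$. Unitarity of $M_gF$ means $|g|=1$ on $\Rl$, which for $g=g^\sharp$ says that $g$ is inner. It remains to show that every crossable $T$ has the stated form.

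	a) If $T\in\CC_J$, then $M_f\in\CC_J$. As in \cite{CGL}, we exploit that restriction to the diagonal is discontinuous on $L^2(\Rl^2)$. Let $I,L$ be bounded intervals, cut $I$ into $n$ equal pieces $I_k$, and put $\Phi_n=\sum_k1_{I_k}\ot1_{I_k}$. Then $\|\Phi_n\|\to0$, while \eqref{eq:cross} gives
	\[
		\ip{\Phi_n}{\Cross_J(M_f)(1_L\ot1_L)}=\int_{I\times L}f(\te_2-\te_1)\,d\te_1d\te_2
	\]
	for every $n$. All these integrals therefore vanish, and $f=0$.

	b) If $T\in\CC_S$, write $T=T_1+iT_2$ with $T_j\in\Hh$ by Theorem~\ref{thm:involution}. For $h\in H$, the two bounded sequences $V_{\psi_n}(T_j)h$ lie in $H$ and converge weakly in $H$ along a common subsequence. By \eqref{eq:limit}, $gh\in H+iH=\Hardy^2$, so $g\in\Hardy^\infty$. Consequently $M_f\in\CC_S=\Hh+i\Hh$, and every $V_\psi(M_f)$ preserves $\Hardy^2$. For $\psi=1_I$, its range consists of functions supported in $I$ by \eqref{eq:contr}. It thus vanishes on the dense space $\Hardy^2$, so its integral kernel $f(\te_2-\te_1)$ is zero on $I\times I$. As the bounded interval $I$ is arbitrary, $f=0$.
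\end{proof}

\section{The categorical crossing map in finite dimension}\label{sec:cat}

Finally, let $\dim\Hil<\infty$; for a formulation of crossing symmetry by contraction operators in this case, see also \cite{Yang}. Consider a linear map $\ev:\Hil\ot\Hil\to\Cl$ and put $\coev:=\ev^*$. The \emph{conjugate equations} are $(1\ot\ev)(\coev\ot1)=1$ and its adjoint, and the \emph{categorical crossing map} is
\[
	\CatCross(T):=(1\ot1\ot\ev)(1\ot T\ot1)(\coev\ot1\ot1).
\]
The following is \cite[Thm.~6.7]{CGL}.

\begin{theorem}\label{thm:cat}
	\leavevmode
	\begin{enumerate}[a)]
		\item The formula $\ev(v\ot w)=\ip{Sv}{w}$ is a bijection between the solutions of the conjugate equations and the antilinear involutions $S$ of $\Hil$. In every orthonormal basis, $\coev(1)=\sum_ne_n\ot Se_n$.
		\item Under this bijection, $\CatCross=\Cross_S$.
	\end{enumerate}
\end{theorem}

\begin{proof}
	The formula matches all linear maps $\ev$ with all antilinear maps $S$. For $c:=\coev(1)$, it gives $\ip{\eta\ot w}{c}=\ip{w}{S\eta}$, whence $c=\sum_ne_n\ot Se_n$. It also gives $\ev(v\ot\xi)=\ip{S^*\xi}{v}$. So for any finite-dimensional Hilbert space $\Kil$ and linear map $A:\Hil\ot\Kil\to\Kil\ot\Hil$,
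	\[
		\ip{\eta\ot\psi}{(1\ot1\ot\ev)(1\ot A\ot1)(c\ot\varphi\ot\xi)}
		=\ip{\psi\ot S^*\xi}{A(S\eta\ot\varphi)}.
	\]
	For $\Kil=\Cl$ and $A=1$, this reads $(1\ot\ev)(\coev\ot1)=(S^2)^*$, which proves a). For $\Kil=\Hil$ and $A=T$, it is b).
\end{proof}

\begin{thebibliography}{9}

\bibitem{AZ}
H.~Araki and L.~Zsid\'o, \emph{Extension of the structure theorem of Borchers and its application to half-sided modular inclusions}, Rev. Math. Phys. \textbf{17} (2005).

\bibitem{BT}
M.~Bischoff and Y.~Tanimoto, \emph{Integrable QFT and Longo--Witten endomorphisms}, Ann. Henri Poincar\'e \textbf{16} (2015), arXiv:1305.2171.

\bibitem{CGL}
R.~Correa da Silva, L.~Giorgetti and G.~Lechner, \emph{Crossing symmetry and the crossing map}, Rev. Math. Phys. (2024), doi:10.1142/S0129055X24610051. Statements and numbering are quoted from arXiv:2402.15763.

\bibitem{CL}
R.~Correa da Silva and G.~Lechner, \emph{Modular structure and inclusions of twisted Araki--Woods algebras}, Commun. Math. Phys. \textbf{402} (2023), arXiv:2212.02298.

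\bibitem{CLL}
R.~Correa da Silva, G.~Lechner and R.~Longo, \emph{Standard Subspaces and Modular Theory -- General Theory and Applications to QFT}, arXiv:2611.08668 (2026).

\bibitem{LL}
G.~Lechner and R.~Longo, \emph{Localization in nets of standard spaces}, Commun. Math. Phys. \textbf{336} (2015).

\bibitem{LW}
R.~Longo and E.~Witten, \emph{An algebraic construction of boundary quantum field theory}, Commun. Math. Phys. \textbf{303} (2011).

\bibitem{Tan}
Y.~Tanimoto, \emph{Construction of wedge-local nets of observables through Longo--Witten endomorphisms}, Commun. Math. Phys. \textbf{314} (2012), arXiv:1107.2629.

\bibitem{Yang}
Z.~Yang, \emph{A conjugate system for twisted Araki--Woods von Neumann algebras of finite dimensional spaces}, arXiv:2304.13856 (2023).

\end{thebibliography}

\end{document}
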